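\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}
\def\ve{\varepsilon}
\def\mx{\mathsf m}
\def\fr{\mathsf f}
\def\PP{\mathsf P}
\def\DD{\mathfrak D^\ve}
\def\dv{{\rm div}\,}
\def\wto{\rightharpoonup}
\def\fin{\hfill$\square$\medskip}

\begin{document}

\title{A short proof of the homogenization theorem for immiscible incompressible two-phase flow in double porosity media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider two immiscible incompressible fluids in a periodic fractured medium. The fractures and the matrix blocks have their own mobilities and capillary pressure curves, and the blocks have size $\ve$ and permeability of order $\ve^\theta$, $\theta>0$. Amaziane, Jurak, Pankratov and Vrba\v ski (2016) obtained the homogenized models for all $\theta$. We give a short, self-contained proof of their results. In the critical case $\theta=2$, one test function shows that the total flux in the blocks is negligible, and a monotonicity argument then identifies the limit in all the blocks at once. Each non-critical case follows from one inequality. The H\"older condition on the inverse Kirchhoff transforms is not needed.
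\end{abstract}

\section{Introduction}

The flow of two immiscible fluids through a fractured rock occurs in oil recovery, groundwater pollution and underground storage. Such a rock consists of a connected, highly permeable network of fractures and of isolated matrix blocks, which hold most of the fluid but conduct it poorly. A simulation cannot resolve every block, so an effective model is required.

We revisit the theorem of Amaziane, Jurak, Pankratov and Vrba\v ski \cite[Theorem 6.1]{AJPV}, which justifies such a model when blocks of size $\ve$ have permeability of order $\ve^2$. We also prove its two companions \cite[Theorems 6.2, 6.3]{AJPV}, for permeability of order $\ve^\theta$ with $\theta\ne2$. Both the saturation and the global pressure may jump between a block and a fracture.

Let us recall the earlier work. The double porosity model was proposed in \cite{BZK}. For a single phase it was derived in \cite{ADH} with the help of the dilation operator. Bourgeat, Luckhaus and Mikeli\'c \cite{BLM} and Yeh \cite{Yeh} treated two incompressible phases, under more restrictive assumptions than \cite{AJPV}. For compressible fluids see \cite{AAMP}, and for thin fractures see \cite{JPV}.

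The only proof known to us in the present generality is that of \cite{AJPV}. Its main difficulty is that the dilated matrix saturation has no regularity in the slow variable $x$. This is overcome there by freezing $x$ outside a family of exceptional sets and applying a compactness lemma in each block. The interface conditions are recovered by two-scale convergence on surfaces, and a uniqueness theorem for the local problem is used to reconcile the $x$-dependent subsequences. We replace these steps by the following three observations.
\begin{enumerate}
\item By the energy estimate, the Kirchhoff transform and the global pressure in the blocks each split into a part vanishing on the interface and a part that is asymptotically flat on the scale $\ve$ (Lemma \ref{l:split}). No limit has to be taken on the interface.
\item Testing the pressure equation with the first part of the pressure shows that the total flux in the blocks is negligible \emph{before} the passage to the limit. Only a scalar monotone equation remains.
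\item After integration in time, this equation passes to the limit by weak lower semicontinuity and Minty's argument. No compactness in the blocks is required.
\end{enumerate}

The individual tools are classical. The transform built from the smaller of the two mobilities comes from Ench\'ery, Eymard and Michel \cite{EEM}; see also \cite{CGP}. The convexity inequality and the estimate of time translates follow Alt and Luckhaus \cite{AL}; for fractured media the latter estimate is in \cite{Yeh}. The second observation is the counterpart, at fixed $\ve$, of the proof in \cite{AJPV} that the limit pressure is constant in a block. Integration in time is Oleinik's device (see \cite[Chapter 5]{Vaz}), used in \cite{AJPV} for uniqueness. Two-scale convergence was combined with monotonicity for Stefan-type problems by Visintin \cite{Vis}.

The paper is organized as follows. Section \ref{s:form} contains the model and the assumptions, and Section \ref{s:est} the a priori estimates. Compactness in the fractures and the splitting lemma are proved in Section \ref{s:comp}. The dilated functions are introduced in Section \ref{s:dil}, and the three theorems are stated and proved in Section \ref{s:hom}. One step uses the symmetry of the permeability tensor, as does the uniqueness proof in \cite{AJPV}. Since symmetry is not listed among the assumptions there, an appendix supplies this step for non-symmetric tensors. That case, which the argument of \cite{AJPV} does not cover, is the only one where we freeze $x$ or use uniqueness.

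\section{Formulation of the problem}\label{s:form}

We first describe the model, then rewrite it in terms of the global pressure, and finally state the assumptions and define weak solutions.

\subsection{Microscopic model}

Let $\Omega\subset\mathbb R^d$ be a bounded connected Lipschitz domain, whose boundary is divided into a part $\Gamma_1$ of positive measure and its complement $\Gamma_2$. The cell $Y=(0,1)^d$ contains a Lipschitz block $Y_\mx\Subset Y$ with boundary $\Gamma_{\fr\mx}$, and the fracture $Y_\fr=Y\setminus\overline{Y_\mx}$ is connected. The matrix $\Omega^\ve_\mx$ is the union of the sets $\ve(k+Y_\mx)$ over those $k\in\mathbb Z^d$ for which $\ve(k+Y)\subset\Omega$. We put $\Omega^\ve_\fr=\Omega\setminus\overline{\Omega^\ve_\mx}$ and $\Omega_T=\Omega\times(0,T)$, and assume $\ve\le1$.

The index $\ell$ stands for $\fr$ or $\mx$, and ${\bf 1}^\ve_\ell$ is the indicator of $\Omega^\ve_\ell$. A quantity written without this index is defined piecewise in the two media. The wetting saturation $S^\ve\in[0,1]$ and the phase pressures satisfy
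\begin{equation}\label{micro}
\left\{\begin{aligned}
\Phi^\ve\partial_tS^\ve-\dv\{K^\ve\lambda_w(S^\ve)(\nabla p^\ve_w-\vec g)\}&=F^\ve_w,\\
-\Phi^\ve\partial_tS^\ve-\dv\{K^\ve\lambda_n(S^\ve)(\nabla p^\ve_n-\vec g)\}&=F^\ve_n,\\
p^\ve_n-p^\ve_w&=P_c(S^\ve),
\end{aligned}\right.
\end{equation}
where $\vec g$ is the gravity vector. The pressure and the normal flux of each phase are continuous across $\partial\Omega^\ve_\mx$. The pressures vanish on $\Gamma_1$ and the normal fluxes vanish on $\Gamma_2$.

\subsection{A fractional flow formulation}

We use the capillary pressure $u^\ve=P_c(S^\ve)$ as a variable common to the two media. Its range is $[0,\bar u]$, and $S^\ve_\ell=\sigma_\ell(u^\ve)$ with $\sigma_\ell=P_{\ell,c}^{-1}$. Let $\lambda_\ell=\lambda_{\ell,w}+\lambda_{\ell,n}$ and
$$
\nu_\ell=\frac{\lambda_{\ell,w}}{\lambda_\ell}\circ\sigma_\ell,\qquad
a_\ell=\frac{\lambda_{\ell,w}\lambda_{\ell,n}}{\lambda_\ell}\circ\sigma_\ell,\qquad
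\beta_\ell(s)=\int_0^s\frac{\lambda_{\ell,w}\lambda_{\ell,n}}{\lambda_\ell}\,|P'_{\ell,c}|.
$$
The Kirchhoff transform $\beta_\ell$ satisfies $(\beta_\ell\circ\sigma_\ell)'=-a_\ell$. We write $\nu^\ve=\nu(u^\ve)$, $a^\ve=a(u^\ve)$ and $\beta^\ve=\beta(S^\ve)$. The global pressure $\PP^\ve$ (see \cite{CJ}) is defined in $\Omega^\ve_\ell$ by
\begin{equation}\label{glob}
p^\ve_n=\PP^\ve+\int_0^{u^\ve}\nu_\ell,\qquad p^\ve_w=p^\ve_n-u^\ve .
\end{equation}
Up to their sign, the total flux and the wetting flux are
\begin{equation}\label{flux}
V^\ve=K^\ve\lambda(S^\ve)(\nabla\PP^\ve-\vec g),\qquad W^\ve=\nu^\ve V^\ve+K^\ve\nabla\beta^\ve,
\end{equation}
where gradients are taken in each medium separately. With $F^\ve=F^\ve_w+F^\ve_n$, system \eqref{micro} becomes $-\dv V^\ve=F^\ve$ and $\Phi^\ve\partial_tS^\ve-\dv W^\ve=F^\ve_w$.

\subsection{Assumptions and weak formulation}

The following conditions are in force throughout. They are (A.1)--(A.9) of \cite{AJPV} without (A.6), the H\"older continuity of $\beta_\ell^{-1}$.
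\begin{itemize}
\item[(H.1)] $\Phi^\ve=\Phi^\ve_\fr(x){\bf 1}^\ve_\fr+\Phi_\mx(x/\ve){\bf 1}^\ve_\mx$. Both porosities lie between a fixed positive constant and $1$, $\Phi_\mx$ is $Y$-periodic, and $\Phi^\ve_\fr\to\Phi^{\rm H}_\fr$ in $L^2(\Omega)$.
\item[(H.2)] $K^\ve=\kappa^\ve K(x,x/\ve)$, where $\kappa^\ve={\bf 1}^\ve_\fr+\ve^\theta{\bf 1}^\ve_\mx$ and $\theta>0$. The tensor $K(x,y)$ is bounded, uniformly elliptic and $Y$-periodic in $y$.
\item[(H.3)] $P_{\ell,c}\in C^1([0,1])$, $P'_{\ell,c}<0$, $P_{\ell,c}(1)=0$ and $P_{\fr,c}(0)=P_{\mx,c}(0)=\bar u$.
\item[(H.4)] $\lambda_{\ell,w},\lambda_{\ell,n}\in C([0,1];[0,1])$ are positive in $(0,1)$, $\lambda_{\ell,w}(0)=\lambda_{\ell,n}(1)=0$, and $\lambda_\ell\ge L_0>0$.
\item[(H.5)] The initial pressures $p^0_w,p^0_n\in L^2(\Omega)$ satisfy $0\le p^0_n-p^0_w\le\bar u$. We set $S^0_\ell=\sigma_\ell(p^0_n-p^0_w)$.
\item[(H.6)] $F^\ve_w={\bf 1}^\ve_\fr(S^I_wf_I-S^\ve f_P)$ and $F^\ve_n={\bf 1}^\ve_\fr(S^I_nf_I-(1-S^\ve)f_P)$, where $f_I,f_P\in L^2(\Omega_T)$ and $0\le S^I_w,S^I_n\le1$.
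\end{itemize}
The expression $K(x,x/\ve)$ has no meaning for an arbitrary element of $L^\infty(\Omega\times Y)$. As is implicit in \cite{AJPV}, we understand (H.2) in the usual sense: $K(x,x/\ve)$ is measurable, obeys the same bounds as $K$, and converges to $K$ strongly in the two-scale sense, see \eqref{Aeps}. Continuity of $K$ in either variable is sufficient.

Let $H^1_{\Gamma_1}$ consist of the functions in $H^1(\Omega)$ that vanish on $\Gamma_1$, and let $\mathcal V=L^2(0,T;H^1_{\Gamma_1})$. We use the global pressure formulation of \cite[Definition 2.2]{AJPV}, with the interface conditions written out.

\begin{definition}\label{d:weak}
A pair $(S^\ve,\PP^\ve)$ with $0\le S^\ve\le1$ is a weak solution of \eqref{micro} if:
\begin{itemize}
\item[(i)] $\PP^\ve,\beta^\ve\in L^2(0,T;H^1(\Omega^\ve_\ell))$ for $\ell=\fr,\mx$;
\item[(ii)] the traces of $u^\ve$ and $p^\ve_n$, computed from those of $\beta^\ve$ and $\PP^\ve$, agree on the two sides of $\partial\Omega^\ve_\mx$ and vanish on $\Gamma_1$;
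\item[(iii)] for all $\varphi\in C^1([0,T];H^1_{\Gamma_1})$ with $\varphi(T)=0$,
\begin{align}
\int_{\Omega_T}V^\ve\cdot\nabla\varphi&=\int_{\Omega_T}F^\ve\varphi,\label{tot}\\
-\int_{\Omega_T}\Phi^\ve(S^\ve-S^0)\,\partial_t\varphi+\int_{\Omega_T}W^\ve\cdot\nabla\varphi&=\int_{\Omega_T}F^\ve_w\varphi.\label{wet}
\end{align}
\end{itemize}
\end{definition}

The pressures are only square integrable in time. Thus the initial data act through $S^0$, both here and in the homogenized problems.

By density, \eqref{tot} holds for all $\varphi\in\mathcal V$. Write $Jv(t)=\int_0^tv(\tau)\,d\tau$. Then \eqref{wet} implies that, for a.e.\ $t$ and all $\varphi\in H^1_{\Gamma_1}$,
\begin{equation}\label{int}
\int_\Omega\Phi^\ve(S^\ve(t)-S^0)\varphi+\int_\Omega JW^\ve(t)\cdot\nabla\varphi=\int_\Omega JF^\ve_w(t)\,\varphi .
\end{equation}

\noindent{\bf Notational convention.} We fix an arbitrary sequence $\ve\to0$ and arbitrary weak solutions. Constants $C,c>0$ do not depend on $\ve$, nor on the parameters $\delta$ and $h$ below. The norms of $L^2(\Omega_T)$ and $L^2(\Omega^\ve_\ell\times(0,T))$ are denoted by $\|\cdot\|$ and $\|\cdot\|_\ell$.

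\section{A priori uniform estimates}\label{s:est}

We need two standard facts on the geometry. First, there is a linear extension operator $v\mapsto\widetilde v$ from $H^1(\Omega^\ve_\fr)$ to $H^1(\Omega)$ such that
\begin{equation}\label{ext}
\|\widetilde v\|\le C\|v\|_\fr,\qquad\|\nabla\widetilde v\|\le C\|\nabla v\|_\fr
\end{equation}
(see \cite{CSJP}). In each cell one subtracts the mean over the fracture, applies a fixed rescaled extension operator bounded in $L^2$ and $H^1$, and adds the mean back. If $v$ is defined in all of $\Omega$, then $\widetilde v$ denotes the extension of its restriction to $\Omega^\ve_\fr$. By \eqref{ext} and the Friedrichs inequality in $\Omega$, we have $\|\PP^\ve\|_\fr\le C\|\nabla\PP^\ve\|_\fr$.

Second, let $\mathcal V^\ve_\mx=L^2(0,T;H^1_0(\Omega^\ve_\mx))$, viewed as the subspace of $\mathcal V$ of functions that vanish in the fractures. The Poincar\'e inequality in each block gives
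\begin{equation}\label{poin}
\|\psi\|_\mx\le C\ve\|\nabla\psi\|_\mx\qquad\text{for }\psi\in\mathcal V^\ve_\mx .
\end{equation}

The phase pressures need not belong to $\mathcal V$, so we begin by constructing test functions. Let $a_*=\min(a_\fr,a_\mx)$, which is continuous and positive in $(0,\bar u)$. Let $j$ and $\chi_\delta$ be the indicators of $[0,\bar u/2]$ and $[\delta,\bar u-\delta]$. Then
\begin{equation}\label{key}
\chi_\delta\le C_\delta\,a_*,\qquad|\nu_\ell-j|\le Ca_\ell .
\end{equation}
Indeed, $1-\nu_\ell=a_\ell/(\lambda_{\ell,w}\circ\sigma_\ell)$ on $[0,\bar u/2]$ and $\nu_\ell=a_\ell/(\lambda_{\ell,n}\circ\sigma_\ell)$ on $[\bar u/2,\bar u]$, and both denominators are bounded away from zero by (H.4).

As a substitute for $\nabla u^\ve$, set $X^\ve=-\nabla\beta^\ve/a^\ve$ where $0<u^\ve<\bar u$, and $X^\ve=0$ elsewhere. A gradient vanishes a.e.\ on each level set, so $\nabla\beta^\ve=-a^\ve X^\ve$ a.e.

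\begin{lemma}\label{l:test}
Let $H$ be continuous and piecewise $C^1$ on $[0,\bar u]$.
\begin{itemize}
\item[(i)] If $|H'|\le Ca_\ell$, then $H(u^\ve)\in L^2(0,T;H^1(\Omega^\ve_\ell))$, with gradient $H'(u^\ve)X^\ve$.
\item[(ii)] If $|H'|\le Ca_*$, then $H(u^\ve)-H(0)\in\mathcal V$.
\item[(iii)] The function $Q^\ve=p^\ve_n-\min(u^\ve,\bar u/2)=\PP^\ve+\int_0^{u^\ve}(\nu-j)$ belongs to $\mathcal V$.
\end{itemize}
\end{lemma}

\noindent{\bf Proof of Lemma \ref{l:test}.} Since $(\beta_\ell\circ\sigma_\ell)'=-a_\ell$, the function in (i) is a Lipschitz function of $\beta^\ve$, and the chain rule applies. By (i) and \eqref{key}, the functions in (ii) and (iii) lie in $L^2(0,T;H^1(\Omega^\ve_\ell))$ for both $\ell$. Their traces agree on the interface and vanish on $\Gamma_1$ by Definition \ref{d:weak}(ii). \fin

\begin{lemma}\label{l:energy}
For every $\theta>0$,
\begin{equation}\label{en}
\int_{\Omega_T}\kappa^\ve\big(|\nabla\PP^\ve|^2+a^\ve|X^\ve|^2\big)\le C,
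\end{equation}
and consequently
\begin{equation}\label{en2}
\int_{\Omega_T}\kappa^\ve\big(|\nabla\beta^\ve|^2+|\nabla Q^\ve|^2\big)+\int_{\Omega_T}\frac{|V^\ve|^2+|W^\ve|^2}{\kappa^\ve}\le C.
\end{equation}
\end{lemma}

\noindent{\bf Proof of Lemma \ref{l:energy}.} We omit the index $\ve$ and write $\Delta_hv(t)=v(t+h)-v(t)$. By \eqref{int}, for a.e.\ $t<T-h$ and all $\varphi\in H^1_{\Gamma_1}$,
\begin{equation}\label{diff}
-\int_\Omega\Phi\,\Delta_hS(t)\,\varphi=\int_t^{t+h}\!\!\int_\Omega(W\cdot\nabla\varphi-F_w\varphi).
\end{equation}
By Lemma \ref{l:test}, the functions $u_\delta=\int_0^u\chi_\delta$ and $q_\delta=Q+\int_0^uj\chi_\delta$ belong to $\mathcal V$.

In each medium $u_\delta$ is a nonincreasing function of $S$. Hence $u_\delta=-\Psi'(S)$ for a convex $\Psi$ with $0\le\Psi\le\bar u$, and $\Delta_h\Psi(S)(t)\le-u_\delta(t+h)\Delta_hS(t)$. Take $\varphi=u_\delta(t+h)$ in \eqref{diff}, divide by $h$ and integrate over $(0,T-h)$. The left-hand side is at least $h^{-1}\int_0^{T-h}\!\int_\Omega\Phi\,\Delta_h\Psi(S)\ge-\bar u|\Omega|$. Letting $h\to0$, we obtain
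$$
-\int_{\Omega_T}W\cdot\nabla u_\delta\le C .
$$
Next, $q_\delta-\PP$ is uniformly bounded and $F$ vanishes in the blocks, so \eqref{tot} gives
$$
\int_{\Omega_T}V\cdot\nabla q_\delta\le C(1+\|\PP\|_\fr)\le C(1+\|\nabla\PP\|_\fr).
$$
We add these inequalities. With $j$ and $\chi_\delta$ evaluated at $u$, we have $\nabla u_\delta=\chi_\delta X$, $\nabla q_\delta=\nabla\PP+(\nu-j+j\chi_\delta)X$ and $W=\nu V-aK^\ve X$. Therefore
$$
V\cdot\nabla q_\delta-W\cdot\nabla u_\delta=V\cdot\nabla\PP+\chi_\delta\,aK^\ve X\cdot X+(1-\chi_\delta)(\nu-j)\,V\cdot X .
$$
As $\delta\to0$ the last term tends to zero a.e., and by \eqref{key} it is dominated by $C|V||\nabla\beta|\in L^1(\Omega_T)$. Using monotone convergence for the middle term, we find
$$
\int_{\Omega_T}\big(V\cdot\nabla\PP+aK^\ve X\cdot X\big)\le C(1+\|\nabla\PP\|_\fr).
$$
Since $V\cdot\nabla\PP\ge c\kappa|\nabla\PP|^2-C$, this proves \eqref{en}. Estimate \eqref{en2} follows from \eqref{en}, \eqref{flux}, \eqref{key} and $a\le1$. \fin

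Now set $\gamma(r)=\int_0^ra_*$ and $w^\ve=\gamma(u^\ve)$. The function $\gamma$ is strictly increasing. By Lemma \ref{l:test}, $w^\ve\in\mathcal V$ and $|\nabla w^\ve|\le|\nabla\beta^\ve|$.

\begin{lemma}\label{l:time}
For $0<h<T$ we have $\int_0^{T-h}\!\int_\Omega|\Delta_hw^\ve|^2\le Ch$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{l:time}.} In each medium $w^\ve$ is a decreasing Lipschitz function of $S^\ve$, so $-\Phi^\ve\Delta_hS^\ve\,\Delta_hw^\ve\ge c|\Delta_hw^\ve|^2$. Take $\varphi=\Delta_hw^\ve(t)$ in \eqref{diff} and integrate in $t$. The right-hand side is at most
$$
2h\big(\|W^\ve/\sqrt{\kappa^\ve}\|\,\|\sqrt{\kappa^\ve}\,\nabla w^\ve\|+\|F^\ve_w\|\,\|w^\ve\|\big),
$$
which is at most $Ch$ by \eqref{en2}. \fin

\section{Compactness and convergence results}\label{s:comp}

We first prove compactness in the fractures. We then use it to control the boundary values in the blocks.

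\subsection{Compactness in the fractures}

\begin{lemma}\label{l:comp}
There are functions $\widehat u^\ve,u:\Omega_T\to[0,\bar u]$ such that $\widehat u^\ve=u^\ve$ in the fractures, $\gamma(\widehat u^\ve)$ is bounded in $\mathcal V$ and, along a subsequence, $\widehat u^\ve\to u$ a.e.\ in $\Omega_T$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{l:comp}.} By \eqref{ext}, \eqref{en2} and Lemma \ref{l:time}, the extensions $\widetilde w^\ve$ are bounded in $\mathcal V$, and $\Delta_h\widetilde w^\ve\to0$ in $L^2$ as $h\to0$, uniformly in $\ve$. A family with these two properties is relatively compact in $L^2(\Omega_T)$ \cite{Sim}, so a subsequence converges a.e. Truncate $\widetilde w^\ve$ to $[0,\gamma(\bar u)]$ and apply $\gamma^{-1}$ to obtain $\widehat u^\ve$. \fin

From now on we work along this subsequence.

\subsection{A splitting in the matrix blocks}

\begin{lemma}\label{l:split}
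Let $\theta=2$, and let $H$ be continuous and piecewise $C^1$ with $|H'|\le Ca_\mx$. Then in the blocks
$$
H(u^\ve)=\psi^\ve+z^\ve,\qquad\text{where }\ \psi^\ve\in\mathcal V^\ve_\mx\ \text{ and }\ \|z^\ve-H(u)\|_\mx+\ve\|\nabla z^\ve\|_\mx\to0 .
$$
\end{lemma}

\noindent{\bf Proof of Lemma \ref{l:split}.} Let $H_\delta(r)=H(0)+\int_0^rH'\chi_\delta$. Then $|H-H_\delta|\le C\delta$. By \eqref{key}, $H_\delta$ is a Lipschitz function of $\gamma$, so $\|\nabla H_\delta(\widehat u^\ve)\|\le C_\delta$. Set
$$
\psi^\ve=H_\delta(u^\ve)-H_\delta(\widehat u^\ve)\in\mathcal V^\ve_\mx,\qquad z^\ve=(H-H_\delta)(u^\ve)+H_\delta(\widehat u^\ve).
$$
Let $\omega_\delta=\sup\,(1-\chi_\delta)a_\mx$. It tends to zero with $\delta$, because $a_\mx(0)=a_\mx(\bar u)=0$. In the blocks, $|\nabla(H-H_\delta)(u^\ve)|^2\le C\omega_\delta\,a^\ve|X^\ve|^2$. Hence \eqref{en} and Lemma \ref{l:comp} yield
$$
\limsup_{\ve\to0}\big(\|z^\ve-H(u)\|_\mx+\ve\|\nabla z^\ve\|_\mx\big)\le C\delta+C\sqrt{\omega_\delta}.
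$$
It remains to let $\delta=\delta(\ve)$ tend to zero slowly enough. \fin

\begin{remark}\rm
The cut-off $\chi_\delta$ is unnecessary here if $a_\mx\le Ca_\fr$. This inequality is equivalent to the Lipschitz continuity of $\beta_\mx\circ\sigma_\mx\circ P_{\fr,c}\circ\beta_\fr^{-1}$, which is used in \cite{AJPV}. It does not follow from the assumptions: it fails for $P_{\ell,c}(s)=1-s$ with mobilities $s$, $1-s$ in the matrix and $s^2$, $(1-s)^2$ in the fractures.
\end{remark}

\section{Dilation operator and the dilated functions}\label{s:dil}

\subsection{Definition and standard properties}

For $y\in Y$, put $\DD v(x,y,t)=v(\ve k+\ve y,t)$ if $x$ lies in a cell $\ve(k+Y)\subset\Omega$, and $\DD v=0$ for the other $x\in\Omega$. This operator preserves products, maps $L^2(\Omega_T)$ to $L^2(\Omega_T\times Y)$ with norm at most $1$, and satisfies $\nabla_y\DD v=\ve\DD\nabla v$. We use the following general facts \cite{Al,CDG}, in which $t$ is a parameter.
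\begin{itemize}
\item[(D.1)] If $v^\ve\to v$ in $L^2(\Omega_T)$, then $\DD v^\ve\to v$ in $L^2(\Omega_T\times Y)$.
\item[(D.2)] A bounded sequence $v^\ve$ in $L^2(\Omega_T)$ two-scale converges to $v$ if and only if $\DD v^\ve\wto v$ in $L^2(\Omega_T\times Y)$. In this case $v^\ve\wto\int_Yv\,dy$ in $L^2(\Omega_T)$.
\item[(D.3)] If $v^\ve\wto v$ in $L^2(0,T;H^1(\Omega))$, then $\DD v^\ve\wto v$ and, along a subsequence, $\DD\nabla v^\ve\wto\nabla v+\nabla_yv_1$ for some $v_1\in L^2(\Omega_T;H^1_{per}(Y))$.
\end{itemize}
The strong two-scale convergence of $K(x,x/\ve)$ means that
\begin{equation}\label{Aeps}
A^\ve:=\DD[K(\cdot,\cdot/\ve)]\to K\quad\text{in }L^2(\Omega\times Y).
\end{equation}
We shall repeatedly pass to the weak $L^2$ limit in a product, one factor of which converges weakly in $L^2$ while the other is uniformly bounded and converges in measure.

\subsection{The dilated functions and their limits}

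Let $Z=\Omega_T\times Y_\mx$ and $\mathcal W=L^2(\Omega_T;H^1_0(Y_\mx))$, and let $s^\ve$ be the restriction of $\DD S^\ve$ to $Z$. In \eqref{int} take $\varphi$ supported in a single block and change variables. Integration in $(x,t)$ then gives
\begin{equation}\label{block}
\int_Z\Phi_\mx(s^\ve-\DD S^0_\mx)\,\eta+\int_ZJ(\ve^{-1}\DD W^\ve)\cdot\nabla_y\eta=0\qquad\text{for all }\eta\in\mathcal W .
\end{equation}

\begin{lemma}\label{l:conv}
Let $S=\sigma_\fr(u)$. Then $\beta_\fr(S)-\beta_\fr(1)\in\mathcal V$. There are $\PP\in\mathcal V$, $s:Z\to[0,1]$ and $\PP_1,\beta_1\in L^2(\Omega_T;H^1_{per}(Y))$ such that, along a subsequence,
\begin{equation}\label{conv}
\DD S^\ve\to S\ \text{ and }\ \DD\PP^\ve\wto\PP\ \text{ in }L^2(\Omega_T\times Y_\fr),\qquad s^\ve\wto s\ \text{ in }L^2(Z).
\end{equation}
Moreover, weakly in $L^2(\Omega_T\times Y)$,
\begin{align}
\DD\widetilde Q^\ve&\wto Q:=\PP+\textstyle\int_0^u(\nu_\fr-j),\label{convQ}\\
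\DD V^\ve&\wto{\bf 1}_{Y_\fr}K\lambda_\fr(S)(\nabla\PP+\nabla_y\PP_1-\vec g),\label{convV}\\
\DD W^\ve&\wto{\bf 1}_{Y_\fr}K\big[\lambda_{\fr,w}(S)(\nabla\PP+\nabla_y\PP_1-\vec g)+\nabla\beta_\fr(S)+\nabla_y\beta_1\big].\label{convW}
\end{align}
\end{lemma}

\noindent{\bf Proof of Lemma \ref{l:conv}.} The sequence $s^\ve$ is bounded, and the convergence of $\DD S^\ve$ on $Y_\fr$ follows from (D.1) applied to $\sigma_\fr(\widehat u^\ve)$. The functions $\widetilde\PP^\ve$, $\widetilde\beta^\ve-\beta_\fr(1)$ and $\widetilde Q^\ve$ are bounded in $\mathcal V$, so (D.3) applies to a subsequence. Call $\PP$ the limit of $\widetilde\PP^\ve$. The limits of $\DD\widetilde\beta^\ve$ and $\DD\widetilde Q^\ve$ do not depend on $y$, and restriction to $Y_\fr$ shows that they are $\beta_\fr(S)$ and $Q$. On $Y_\fr$, relations \eqref{convV} and \eqref{convW} follow from \eqref{flux}, \eqref{Aeps} and (D.3). On $Y_\mx$ they follow from $\|V^\ve\|_\mx+\|W^\ve\|_\mx\le C\ve^{\theta/2}$, see \eqref{en2}. \fin

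\section{Homogenization results}\label{s:hom}

We first introduce the effective quantities, normalized by $|Y_\mx|$ as in \cite{AJPV}.
\begin{itemize}
\item[--] The phase pressures are $P_n=\PP+\int_0^u\nu_\fr$ and $P_w=P_n-u$. By \eqref{glob} and \eqref{conv}, they are the two-scale limits of $p^\ve_n$ and $p^\ve_w$ in the fractures.
\item[--] The transfer function is $\mathcal P=P_{\mx,c}^{-1}\circ P_{\fr,c}$, so that $\mathcal P(S)=\sigma_\mx(u)$.
\item[--] The porosities are $\Phi^\star=\Phi^{\rm H}_\fr|Y_\fr|/|Y_\mx|$ and $\widehat\Phi_\mx=|Y_\mx|^{-1}\int_{Y_\mx}\Phi_\mx\,dy$.
\item[--] The sources are $F^\star_w=(S^I_wf_I-Sf_P)|Y_\fr|/|Y_\mx|$ and $F^\star_n=(S^I_nf_I-(1-S)f_P)|Y_\fr|/|Y_\mx|$.
\item[--] The permeability is given by $\mathbb K^\star(x)e=|Y_\mx|^{-1}\int_{Y_\fr}K(e+\nabla_y\xi_e)\,dy$ for $e\in\mathbb R^d$. Here $\xi_e(x,\cdot)\in H^1_{per}(Y_\fr)$ is the solution, unique up to a constant, of
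\begin{equation}\label{cell}
\int_{Y_\fr}K(x,y)(e+\nabla_y\xi_e)\cdot\nabla_y\zeta\,dy=0\qquad\text{for all }\zeta\in C^\infty_{per}(Y).
\end{equation}
\end{itemize}
All three effective models have the form
\begin{equation}\label{macro}
\left\{\begin{aligned}
\partial_tM-\dv\{\mathbb K^\star\lambda_{\fr,w}(S)(\nabla P_w-\vec g)\}&=F^\star_w,\\
-\partial_tM-\dv\{\mathbb K^\star\lambda_{\fr,n}(S)(\nabla P_n-\vec g)\}&=F^\star_n,\\
P_n-P_w&=P_{\fr,c}(S),
\end{aligned}\right.
\end{equation}
with $P_w=P_n=0$ on $\Gamma_1$, zero normal fluxes on $\Gamma_2$, and
\begin{equation}\label{mass}
M=\Phi^\star S+\frac1{|Y_\mx|}\int_{Y_\mx}\Phi_\mx s\,dy,\qquad M|_{t=0}=M^0:=\Phi^\star S^0_\fr+\widehat\Phi_\mx S^0_\mx .
\end{equation}
Weak solutions are understood as in Definition \ref{d:weak}. That is, $\PP$ and $\beta_\fr(S)-\beta_\fr(1)$ belong to $\mathcal V$, and \eqref{tot}, \eqref{wet} hold with $M-M^0$ in place of $\Phi^\ve(S^\ve-S^0)$, with the effective sources, and with the fluxes
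$$
V^\star=\mathbb K^\star\lambda_\fr(S)(\nabla\PP-\vec g),\qquad W^\star=\mathbb K^\star\big[\lambda_{\fr,w}(S)(\nabla\PP-\vec g)+\nabla\beta_\fr(S)\big].
$$

\begin{lemma}\label{l:macro}
For every $\theta>0$, the limits in \eqref{conv} form a weak solution of \eqref{macro}, \eqref{mass}.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{l:macro}.} The limit in \eqref{convW} is ${\bf 1}_{Y_\fr}K(e+\nabla_y\xi)$, where $e=\lambda_{\fr,w}(S)(\nabla\PP-\vec g)+\nabla\beta_\fr(S)$ does not depend on $y$ and $\xi=\lambda_{\fr,w}(S)\PP_1+\beta_1$. Test \eqref{wet} with $\ve\varphi(x,t)\zeta(x/\ve)$, where $\varphi\in C_c^\infty(\Omega_T)$ and $\zeta\in C^\infty_{per}(Y)$. In the limit we find that $\xi$ solves \eqref{cell} for a.e.\ $(x,t)$. Hence $W^\ve\wto|Y_\mx|W^\star$ by (D.2). In the same way, \eqref{tot} and \eqref{convV} give $V^\ve\wto|Y_\mx|V^\star$.

By \eqref{conv}, (D.1) and (D.2), the functions $\Phi^\ve(S^\ve-S^0)$, $F^\ve_w$ and $F^\ve_n$ converge weakly to $|Y_\mx|$ times $M-M^0$, $F^\star_w$ and $F^\star_n$. We may now pass to the limit in \eqref{tot} and \eqref{wet} with a fixed test function. \fin

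It remains to identify $s$. For $\theta\le2$ we shall also prove that
\begin{equation}\label{strong}
s^\ve\to s\ \text{ in }L^q(Z)\ \text{ for all }q<\infty,\qquad\DD\PP^\ve\wto p:=P_n-\int_0^u\nu_\mx\ \text{ in }L^2(Z).
\end{equation}
By \eqref{glob}, the phase pressures then two-scale converge in the blocks as well. With $G(r)=\int_0^r(j-\nu_\mx)$, we have $|G'|\le Ca_\mx$ and
\begin{equation}\label{PQ}
\PP^\ve=Q^\ve+G(u^\ve)\ \text{ in the blocks},\qquad p=Q+G(u).
\end{equation}

\subsection{The critical case $\theta=2$}

In this case $\partial_tM=\Phi^\star\partial_tS-\mathcal Q_w$, where the matrix-fracture sources are
$$
\mathcal Q_w=-\mathcal Q_n=-\frac1{|Y_\mx|}\,\partial_t\int_{Y_\mx}\Phi_\mx s\,dy,
$$
and $s$ solves the imbibition problem
\begin{equation}\label{imb}
\left\{\begin{aligned}
&\Phi_\mx(y)\,\partial_ts-{\rm div}_y\{K(x,y)\nabla_y\beta_\mx(s)\}=0&&\text{in }\Omega_T\times Y_\mx,\\
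&s=\mathcal P(S)&&\text{on }\Omega_T\times\Gamma_{\fr\mx},\\
&s|_{t=0}=S^0_\mx&&\text{in }\Omega\times Y_\mx .
\end{aligned}\right.
\end{equation}
A weak solution of \eqref{imb} is a function $s:Z\to[0,1]$ such that $v=\beta_\mx(s)-\beta_\mx(\mathcal P(S))$ belongs to $\mathcal W$ and
\begin{equation}\label{imbw}
\int_Z\Phi_\mx(s-S^0_\mx)\,\eta+\int_ZJ(K\nabla_yv)\cdot\nabla_y\eta=0\qquad\text{for all }\eta\in\mathcal W .
\end{equation}
The choice $\eta=-\partial_t\varphi$ with $\varphi(T)=0$ gives the usual weak form. The equations make the bounded functions $M$ and $s$ weakly continuous in time, with initial values $M^0$ and $S^0_\mx$. Hence also $S|_{t=0}=S^0_\fr$.

\begin{theorem}\label{t:crit}
Let $\theta=2$ and assume (H.1)--(H.6). Then a subsequence of the weak solutions of \eqref{micro} two-scale converges, in the sense of \eqref{conv} and \eqref{strong}, to a weak solution of the double porosity problem \eqref{macro}, \eqref{mass}, \eqref{imb}.
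\end{theorem}

\noindent{\bf Proof of Theorem \ref{t:crit}.} In view of Lemma \ref{l:macro}, only the blocks have to be considered.

\medskip\noindent\emph{Step 1: the total flux is negligible.} Split $G(u^\ve)=\psi^\ve+z^\ve$ by Lemma \ref{l:split}. By \eqref{PQ}, in the blocks
$$
\PP^\ve=\varphi^\ve+\rho^\ve,\qquad\varphi^\ve=Q^\ve-\widetilde Q^\ve+\psi^\ve\in\mathcal V^\ve_\mx,\qquad\rho^\ve=\widetilde Q^\ve+z^\ve,
$$
and $\ve\|\nabla\rho^\ve\|_\mx\to0$. As $F^\ve$ vanishes in the blocks, testing \eqref{tot} with $\varphi^\ve$ gives
$$
\int_0^T\!\!\int_{\Omega^\ve_\mx}\lambda_\mx(S^\ve)K(x,x/\ve)(\nabla\varphi^\ve+\nabla\rho^\ve-\vec g)\cdot\nabla\varphi^\ve=0 .
$$
By ellipticity, $\ve\|\nabla\varphi^\ve\|_\mx\le C\ve\|\nabla\rho^\ve-\vec g\|_\mx\to0$. Therefore
\begin{equation}\label{Vsmall}
\ve^{-1}\|V^\ve\|_\mx\le C\ve\|\nabla\PP^\ve-\vec g\|_\mx\to0 .
\end{equation}
Moreover, $\|\varphi^\ve\|_\mx\to0$ by \eqref{poin}. Together with \eqref{convQ}, this gives $\DD\PP^\ve\wto Q+G(u)=p$ in $L^2(Z)$.

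\medskip\noindent\emph{Step 2: the weak limit of the block equation.} Now apply Lemma \ref{l:split} to $H=\beta_\mx\circ\sigma_\mx$, and let $\psi^\ve,z^\ve$ denote the two parts of $\beta^\ve$. Put $v^\ve=\DD\psi^\ve$. Then
\begin{equation}\label{bsplit}
\beta_\mx(s^\ve)=v^\ve+\DD z^\ve,\qquad\DD z^\ve\to\beta_\mx(\mathcal P(S))\ \text{ and }\ \nabla_y\DD z^\ve\to0\ \text{ in }L^2(Z).
\end{equation}
By \eqref{en2}, $v^\ve$ is bounded in $\mathcal W$, so $v^\ve\wto v$ in $\mathcal W$ along a subsequence. By \eqref{flux}, equation \eqref{block} reads
\begin{equation}\label{block2}
\int_Z\Phi_\mx(s^\ve-\DD S^0_\mx)\,\eta+\int_ZJ(A^\ve\nabla_yv^\ve+R^\ve)\cdot\nabla_y\eta=0,
\end{equation}
where $R^\ve=\ve^{-1}\DD(\nu^\ve V^\ve)+A^\ve\nabla_y\DD z^\ve$. By \eqref{Vsmall} and \eqref{bsplit}, $R^\ve\to0$ strongly in $L^2(Z)$. Hence the pair $(s,v)$ satisfies \eqref{imbw}. It remains to show that $v=\beta_\mx(s)-\beta_\mx(\mathcal P(S))$ and that $s^\ve$ converges strongly.

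\medskip\noindent\emph{Step 3: lower semicontinuity.} We claim that
\begin{equation}\label{limsup}
\limsup_{\ve\to0}\int_Z\Phi_\mx s^\ve v^\ve\le\int_Z\Phi_\mx sv .
\end{equation}
Let $K$ be symmetric (otherwise see the Appendix). Put $\Xi^\ve=\int_0^T\nabla_yv^\ve\,dt$ and $\Xi=\int_0^T\nabla_yv\,dt$, so that $\Xi^\ve\wto\Xi$ in $L^2(\Omega\times Y_\mx)$. Take $\eta=v^\ve$ in \eqref{block2} and $\eta=v$ in \eqref{imbw}. Since $A^\ve$ and $K$ are symmetric and independent of $t$, the diffusion terms are exact time derivatives, and
\begin{align*}
\int_Z\Phi_\mx(s^\ve-\DD S^0_\mx)\,v^\ve&=-\frac12\int_{\Omega\times Y_\mx}A^\ve\Xi^\ve\cdot\Xi^\ve+o(1),\\
\int_Z\Phi_\mx(s-S^0_\mx)\,v&=-\frac12\int_{\Omega\times Y_\mx}K\Xi\cdot\Xi .
\end{align*}
From $A^\ve\Xi^\ve\cdot\Xi^\ve\ge2A^\ve\Xi\cdot\Xi^\ve-A^\ve\Xi\cdot\Xi$ and \eqref{Aeps} we get $\liminf\int A^\ve\Xi^\ve\cdot\Xi^\ve\ge\int K\Xi\cdot\Xi$. As $\DD S^0_\mx\to S^0_\mx$ strongly, \eqref{limsup} follows.

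\medskip\noindent\emph{Step 4: monotonicity.} The weak limit $b=v+\beta_\mx(\mathcal P(S))$ of $\beta_\mx(s^\ve)$ takes values in $[0,\beta_\mx(1)]$, so we may define $s^*=\beta_\mx^{-1}(b)$. Since $\beta_\mx$ is increasing and Lipschitz, \eqref{bsplit} gives
\begin{align*}
c\int_Z|\beta_\mx(s^\ve)-b|^2&\le\int_Z\Phi_\mx(s^\ve-s^*)(\beta_\mx(s^\ve)-b)\\
&=\int_Z\Phi_\mx(s^\ve-s^*)(v^\ve-v)+o(1)=\int_Z\Phi_\mx s^\ve v^\ve-\int_Z\Phi_\mx sv+o(1).
\end{align*}
By \eqref{limsup}, $\beta_\mx(s^\ve)\to b$ in $L^2(Z)$. As $\beta_\mx^{-1}$ is continuous, $s^\ve\to s^*$ in measure, and hence in $L^q(Z)$ for all $q<\infty$. Thus $s=s^*$ and $v=\beta_\mx(s)-\beta_\mx(\mathcal P(S))$. Theorem \ref{t:crit} is proved. \fin

\subsection{Very high contrast: $\theta>2$}

Here the blocks exchange no fluid with the fractures in the limit.

\begin{theorem}\label{t:high}
Let $\theta>2$ and assume (H.1)--(H.6). Then a subsequence of the weak solutions of \eqref{micro} two-scale converges in the sense of \eqref{conv}, with $s=S^0_\mx$. The limit is a weak solution of \eqref{macro} with $M-M^0=\Phi^\star(S-S^0_\fr)$.
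\end{theorem}

\noindent{\bf Proof of Theorem \ref{t:high}.} By \eqref{en2}, $\ve^{-1}\|W^\ve\|_\mx\le C\ve^{\theta/2-1}\to0$. Passing to the limit in \eqref{block} gives $s=S^0_\mx$, and Lemma \ref{l:macro} applies. \fin

\subsection{Moderate contrast: $0<\theta<2$}

Here the blocks are in capillary equilibrium with the fractures in the limit.

\begin{theorem}\label{t:mod}
Let $0<\theta<2$ and assume (H.1)--(H.6). Then a subsequence of the weak solutions of \eqref{micro} two-scale converges in the sense of \eqref{conv} and \eqref{strong}, with $s=\mathcal P(S)$. The limit is a weak solution of \eqref{macro} with $M=\Phi^\star S+\widehat\Phi_\mx\mathcal P(S)$ and $M^0=\Phi^\star S^0_\fr+\widehat\Phi_\mx\mathcal P(S^0_\fr)$.
\end{theorem}

\noindent{\bf Proof of Theorem \ref{t:mod}.} The functions $\gamma(u^\ve)-\gamma(\widehat u^\ve)$ and $Q^\ve-\widetilde Q^\ve$ belong to $\mathcal V^\ve_\mx$. By \eqref{poin} and \eqref{en2},
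$$
\|\gamma(u^\ve)-\gamma(\widehat u^\ve)\|+\|Q^\ve-\widetilde Q^\ve\|\le C\ve^{1-\theta/2}\to0 .
$$
So $u^\ve\to u$ in measure in the whole of $\Omega_T$. Now (D.1), \eqref{convQ} and \eqref{PQ} give \eqref{strong} with $s=\sigma_\mx(u)=\mathcal P(S)$. Since $S^0_\mx=\mathcal P(S^0_\fr)$ by (H.5), Lemma \ref{l:macro} completes the proof. \fin

\appendix
\section{Non-symmetric permeability tensors}

We prove \eqref{limsup} without symmetry, by showing that $s^\ve$ converges strongly. We keep the notation of Step 2. As in \cite{AJPV} we freeze $x$, but uniqueness now requires Otto's doubling of the time variable \cite{Otto}.

\medskip\noindent\emph{Uniqueness for \eqref{imb} at fixed $x$.} Let $s_1,s_2$ be weak solutions and $b_i=\beta_\mx(s_i)$. Extend $s_i$ to $t<0$ by the constant $S^0_\mx(x)$, so that the equation holds for all $t<T$. Define $\zeta\in H^1_0(Y_\mx)$ by $\int K\nabla\eta\cdot\nabla\zeta=\int\eta$ for all $\eta\in H^1_0(Y_\mx)$. This function is nonnegative and bounded \cite[Theorems 8.1, 8.16]{GT}. Let ${\rm sg}_\delta(r)=\max(-1,\min(r/\delta,1))$, $B=b_1(t)-b_2(\tau)$, and $0\le\varrho(t,\tau)\in C_c^\infty((-\infty,T)^2)$.

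For fixed $\tau$, test the equation of $s_1$ with $\varrho\,\zeta\,{\rm sg}_\delta B$. The convexity inequality for time differences, used as in Lemma \ref{l:energy}, gives
$$
\int\varrho\,K\nabla b_1(t)\cdot\nabla(\zeta\,{\rm sg}_\delta B)\le\int\Phi_\mx\zeta\,\partial_t\varrho\int_{s_2(\tau)}^{s_1(t)}{\rm sg}_\delta(\beta_\mx(r)-b_2(\tau))\,dr,
$$
where the outer integrals are over $(y,t,\tau)$. Add the same inequality with $(s_1,t)$ and $(s_2,\tau)$ exchanged, discard the term $\varrho\,\zeta\,{\rm sg}_\delta'(B)K\nabla B\cdot\nabla B\ge0$, and let $\delta\to0$. This yields
$$
\int\varrho\,K\nabla|B|\cdot\nabla\zeta\le\int\Phi_\mx\zeta\,|s_1(t)-s_2(\tau)|\,(\partial_t+\partial_\tau)\varrho .
$$
Take $\varrho=\mu(t)m_h(t-\tau)$, where $m_h$ is a mollifier and $0\le\mu\in C_c^\infty(-\infty,T)$ is nonincreasing on $(0,T)$, and let $h\to0$. Since $|b_1(t)-b_2(t)|\in H^1_0(Y_\mx)$, the definition of $\zeta$ gives
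$$
\int\mu\,|b_1-b_2|\,dy\,dt\le\int\mu'\,\Phi_\mx\zeta\,|s_1-s_2|\,dy\,dt\le0 .
$$
Hence $s_1=s_2$.

\medskip\noindent\emph{Strong convergence.} Let $|\cdot|_x$ be the norm of $L^2(Y_\mx\times(0,T))$ at fixed $x$, and let $E^\ve(x)=|\nabla_yv^\ve|_x$, so that $\int_\Omega E^\ve\le C$. Pass to a subsequence along which $A^\ve$, $\DD S^0_\mx$, $\DD z^\ve$ and $R^\ve$ converge in $|\cdot|_x$ for a.e.\ $x$.

Fix such an $x$ and any subsequence on which $E^\ve(x)$ is bounded. Equation \eqref{block2} holds block by block, so $\partial_t(\Phi_\mx s^\ve(x))$ is bounded in $L^2(0,T;H^{-1}(Y_\mx))$. By the Aubin--Lions lemma \cite{Sim}, $\Phi_\mx s^\ve(x)$ is relatively compact in this space. Along a further subsequence, \eqref{limsup} therefore holds at $x$, with equality, for the weak limits of $s^\ve(x)$ and $v^\ve(x)$. Steps 2 and 4, carried out at $x$, show that $s^\ve(x)$ converges strongly to the unique solution of \eqref{imb} at $x$.

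Consequently, for every $\delta>0$ and a.e.\ $x$,
$$
\big(|s^\ve-s^{\ve'}|_x-\delta E^\ve(x)-\delta E^{\ve'}(x)\big)_+\to0\qquad\text{as }\ve,\ve'\to0,
$$
because this quantity is positive only if $E^\ve(x)$ and $E^{\ve'}(x)$ are at most $C/\delta$. By dominated convergence, $\limsup\int_\Omega|s^\ve-s^{\ve'}|_x\,dx\le C\delta$. Thus the uniformly bounded sequence $s^\ve$ is Cauchy in $L^1(Z)$, hence in $L^2(Z)$, and \eqref{limsup} follows. \fin

\end{document}
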